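\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{An Asymptotic Formula for Nearly Unique Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $H$, let $f(H;K)$ be the number of non-isomorphic graphs that occur in $H$ at least once and at most $K$ times, divided by $2^{\binom n2}/n!$, and let $f(n;K)$ be the largest value of $f(H;K)$. The case $K=1$ is the problem of Entringer and Erd\H{o}s on unique subgraphs, where the bounds of Brouwer and of Brada\v{c} and Christoph are $e^{-cn}\le f(n;1)=o(1)$.

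We prove that there is an absolute constant $K_0$ such that
\[
 f(n;K)=(1+o(1))\erf\left(\frac{1+\frac12+\dots+\frac1K}{4\log_2n}\right)
\]
for every $K=K(n)\ge K_0$, bounded or not. Thus a host can contain a positive proportion of all graphs, each at most $K$ times, if and only if $K\ge n^{\Omega(1)}$. For the finitely many smaller values of $K$, the formula is correct within a factor $2+o(1)$.
\end{abstract}

\section{Introduction}

A graph with many non-isomorphic subgraphs usually contains each of them many times. This paper determines how much of that repetition is unavoidable.

For an $n$-vertex graph $H$ and an integer $K\ge1$, consider the isomorphism types $G$ such that $H$ has at least one and at most $K$ subgraphs isomorphic to $G$. Let $f(H;K)$ be the number of these types divided by $2^{\binom n2}/n!$, which is asymptotically the number of unlabelled graphs on $n$ vertices. Let $f(n;K)$ be the maximum of $f(H;K)$ over all $n$-vertex graphs $H$.

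The graphs counted when $K=1$ are the \emph{unique subgraphs} of $H$. Entringer and Erd\H{o}s \cite{EE} introduced them and showed that $f(n;1)\ge e^{-cn^{3/2}}$. This bound was raised to $e^{-cn\log n}$ by Harary and Schwenk \cite{HS} and to $e^{-cn}$ by Brouwer \cite{Br}. Erd\H{o}s \cite{Er} offered prizes for deciding whether $f(n;1)$ is bounded away from zero, and the answer came almost fifty years later.

\begin{theorem}[Brada\v{c} and Christoph \cite{BC}]
We have $f(n;1)\to0$ as $n\to\infty$.
\end{theorem}

They remark that their argument appears to give the rate $O(\log\log\log n/\log\log n)$. Shu, Wu and Xue \cite{SWX} then showed that the answer changes for hypergraphs of any fixed uniformity at least three, where the corresponding proportion is at least $2/9-o(1)$. With Chebyshev's inequality, their second moment estimate also gives the proportion $1-O(1/K)-o(1)$ for each fixed $K$. So for hypergraphs, a bounded amount of repetition is enough to capture nearly all isomorphism types.

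For graphs, it remains to find how much repetition makes the answer to Erd\H{o}s's question positive, and what proportion each multiplicity allows. Our main result answers both questions with one asymptotic formula. Write
\[
 h_K=\sum_{j=1}^K\frac1j,\qquad \erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}\,dt .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ such that, for every sequence of integers $K=K(n)\ge K_0$,
\[
 f(n;K)=(1+o(1))\erf\left(\frac{h_K}{4\log_2n}\right).
\]
If in addition $K\le n^{O(1)}$, then every $n$-vertex graph $H$ with $f(H;K)=(1-o(1))f(n;K)$ has $(1+o(1))n\log_2n$ non-edges.
\end{theorem}

In particular, for fixed $K\ge K_0$ and fixed $t>0$,
\[
 f(n;K)=\frac{h_K+o(1)}{2\sqrt\pi\,\log_2n},
 \qquad
 \lim_{n\to\infty}f\bigl(n;\lfloor n^t\rfloor\bigr)=\erf\left(\frac{t\log2}{4}\right).
\]
For $K<K_0$, which includes the original case $K=1$, we do not obtain the leading constant. There our bounds differ by a factor of two.

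\begin{theorem}\label{thm:small}
For every fixed integer $K\ge1$,
\[
 \frac{h_K-o(1)}{2\sqrt\pi\,\log_2n}\le f(n;K)\le\frac{h_K+o(1)}{\sqrt\pi\,\log_2n}.
\]
\end{theorem}

For the lower bounds we use the host of Shu, Wu and Xue, the complement of a random graph with about $\log_2n!$ edges. We count the copies of a random graph in this host after conditioning on its number of edges, a device used for spanning subgraphs by Janson \cite{Ja}, Riordan \cite{Ri} and Gao \cite{Ga}. The logarithm of the conditional mean is nearly Gaussian with standard deviation $\sqrt2\log_2n$, which produces the error function.

The main work is the sharp upper bound. As in \cite{BC}, it starts from the fluctuations of the number of edges. If $H$ has $m$ non-edges, these give a bound proportional to $1/m$, so a host with fewer than $\log_2n!$ non-edges might seem to do better. We show that the copies in such a host must overlap, that overlapping copies tend to disappear together, and that this costs more than the smaller $m$ gains. The proof combines the logarithmic Sobolev inequality with a martingale, as Falik and Samorodnitsky \cite{FS} and Rossignol \cite{Ro} did in their work on influences. The new step is a redistribution of mass which removes the contribution of single copies and leaves only that of overlapping pairs. It is this step that gives the exact constant for bounded $K$.

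\paragraph{Paper organization.}
Section~2 restates the problem in terms of a random graph and records an identity for the deletion of one edge. In Section~3 we state three propositions and deduce both theorems. The two entropy estimates are proved in Section~4, and the construction is analysed in Section~5. Section~6 discusses small $K$.

\paragraph{Notation, terminology and preliminaries.}
Asymptotic notation refers to $n\to\infty$, and $\log$ is the natural logarithm. We put
\[
 N=\binom n2,\qquad \ell=\log_2n!=(1+o(1))n\log_2n ,
\]
and write $(x)_t$ for the falling factorial. A graph on $[n]$ is identified with its edge set, and $S-e$ and $S+e$ denote the deletion and addition of an edge. Throughout, $R$ is a uniformly random graph on $[n]$, and $b_M=\Prob[|R|=M]$. The symbols $\Prob_M$ and $\E_M$ denote conditioning on $|R|=M$. A function of a graph that appears inside $\Prob$ or $\E$ without an argument is evaluated at $R$. Finally, $\phi$ is the standard normal density.

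\section{A Probabilistic Reformulation}

Let $H$ be a graph on $[n]$, let $F$ be its complement, and put $m=|F|$. A permutation $\pi\in S_n$ is an \emph{embedding} into a graph $S$ if $\pi(F)\subseteq S$, and it \emph{uses} the edges of $\pi(F)$. Let $X(S)$ be the number of embeddings into $S$. The following reduction is that of \cite{BC}, with an explicit error term.

\begin{lemma}\label{lem:reduction}
Uniformly in $H$ and $K$, we have $f(H;K)=\Prob[1\le X\le K]+O(2^{-n/3})$.
\end{lemma}

\begin{proof}
A permutation that moves exactly $s$ vertices fixes at most $\binom{n-s}2+s/2$ pairs. The number of pairs it moves is therefore at least
\begin{equation}\label{eq:moved}
 s(n-s/2-1),
\end{equation}
and it is an automorphism of $R$ with probability at most $2^{-s(n-2)/4}$. There are at most $n^s$ such permutations. By Burnside's lemma, the number of unlabelled graphs on $n$ vertices is $U_n=(1+O(2^{-n/3}))2^N/n!$. If $U_n'$ of them have a non-trivial automorphism, then $2^N\le n!(U_n-U_n'/2)$, so $U_n'=O(2^{-n/3})2^N/n!$. The number of graphs with fewer than $n$ vertices is at most $nU_{n-1}$, which satisfies the same bound.

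Every other graph $G$ has $n!$ labellings, and its copies in $H$ correspond to the bijections that map $G$ into $H$. The inverses of these bijections are the embeddings of $F$ into the complement of $G$. The lemma follows because the complement of a uniformly random graph is uniformly random.
\end{proof}

For $e\in S$, let $k_e(S)=X(S)-X(S-e)$ be the number of embeddings into $S$ that use $e$. Then
\begin{equation}\label{eq:sumk}
 \sum_{e\in S}k_e=mX,\qquad
 \sum_{e\in S}k_e(k_e-1)=\sum_{\pi\ne\sigma}|\pi(F)\cap\sigma(F)|,
\end{equation}
where the last sum is over ordered pairs of distinct embeddings into $S$.

Let $V(j)=h_{\min\{j,K\}}$, with $h_0=0$. For $0\le k\le j$ define
\[
 d(j,k)=\begin{cases}V(j)-V(j-k)-k/j&\text{if }1\le j\le K,\\ V(j)-V(j-k)&\text{otherwise,}\end{cases}
 \qquad
 \Delta(S)=\sum_{e\in S}d\bigl(X(S),k_e(S)\bigr).
\]
For $1\le j\le K$ we have $d(j,k)=\sum_{i=0}^{k-1}\frac{i}{j(j-i)}$. For $j>K$ we have $d(j,1)=0$ and $d(j,k)\le k$. It follows that
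\begin{equation}\label{eq:d}
 0\le d(j,k)\le k(k-1)\quad\text{always},\qquad
 d(j,k)\ge\frac{k(k-1)}{2j^2}\quad\text{if }1\le j\le K .
\end{equation}
Thus $\Delta$ measures how much the embeddings overlap.

We shall need to weight graphs by their number of edges. Call $w\colon\{0,\dots,N\}\to(0,1]$ \emph{admissible} if $\min w=\Omega(1)$ and $w(M)/w(M-1)=1+O(1/n)$ uniformly in $M$. Put
\[
 \E_wY=\E\bigl[w(|R|)Y(R)\bigr],\qquad \Prob_w[A]=\E_w\one_A,\qquad \Lambda_w=\max_MMb_Mw(M).
\]
When $K=n^{o(1)}$, only $w\equiv1$ will be used.

\begin{lemma}\label{lem:deletion}
For $1\le M\le N$,
\begin{equation}\label{eq:slice}
 m\,\Prob_M[1\le X\le K]+\E_M\Delta=M\bigl(\E_MV(X)-\E_{M-1}V(X)\bigr).
\end{equation}
Moreover, for admissible $w$ and real numbers $1\le x\le y$,
\begin{align}
 m\,\Prob_w[1\le X\le K]+\E_w\Delta&\le\Lambda_wh_K,\label{eq:budget}\\
 m\,\Prob_w[x\le X\le y]&\le\Lambda_w\bigl(1+\log(y/x)\bigr).\label{eq:window}
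\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sumk},
\[
 \sum_{e\in S}\bigl(V(X(S))-V(X(S-e))\bigr)=m\one_{\{1\le X(S)\le K\}}+\Delta(S).
\]
Deleting a uniformly random edge from a uniformly random $M$-edge graph leaves a uniformly random $(M-1)$-edge graph, which gives \eqref{eq:slice}. Now multiply by $b_Mw(M)$ and sum over $M$. The differences on the right are non-negative and add up to at most $h_K$, so \eqref{eq:budget} follows.

For \eqref{eq:window}, repeat the argument with the continuous function $\widetilde V(t)$ that equals $t/x$ on $[0,x]$, equals $1+\log(t/x)$ on $[x,y]$, and is constant afterwards. It is concave and non-decreasing, so $\widetilde V(j)-\widetilde V(j-k)\ge k/j$ whenever $x\le j\le y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:small}}

The upper bounds rest on two propositions, both proved in Section~4. The first shows that $m$ cannot be much smaller than $\ell/2$. The second shows that any shortfall of $m$ below $\ell$ forces overlaps. It is essential there that the coefficient $3/4$ is less than $1$.

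\begin{proposition}\label{prop:half}
If $P=\Prob[1\le X\le K]>0$, then $\ell\le2m+\log_2K+\sqrt{N/P}$.
\end{proposition}

\begin{proposition}\label{prop:overlap}
There is an absolute constant $C_0\ge1$ with the following property. If $K\le n^{O(1)}$, $2\le m\le\ell$, and $w$ is admissible, then
\[
 (\ell-m)\,\Prob_w[C_0\le X\le K/C_0]\le\frac34\E_w\Delta+O(\log n)\,\Prob_w[1\le X\le K].
\]
\end{proposition}

The lower bounds use the next proposition, proved in Section~5. Write $\lambda_M=\E_MX=n!(M)_m/(N)_m$.

\begin{proposition}\label{prop:construction}
Let $m=(1+o(1))\ell$ be an integer. There is an $m$-edge graph $F$ on $[n]$ such that, uniformly for $M=N/2+O(n)$,
\[
 \E_M[X(X-1)]\le(1+o(1))\lambda_M^2+o(\lambda_M),\qquad
 \E_M\sum_{e\in R}k_e(k_e-1)=o(m)(\lambda_M^2+\lambda_M).
\]
\end{proposition}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:small}]
By Lemma~\ref{lem:reduction}, it is enough to estimate $\max_F\Prob[1\le X\le K]$. Put
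\[
 z_M=\frac{2M-N}{\sqrt N},\qquad z=\frac{\sqrt N\,h_K}{2\ell},\qquad
 I=\int_{-z}^z\phi(t)\,dt=(1+o(1))\erf\left(\frac{h_K}{4\log_2n}\right).
\]
By passing to subsequences, we may assume that $K$ is constant or tends to infinity, and that $z$ has a limit in $[0,\infty]$. If $z\to\infty$, the upper bound is trivial, and the lower bound follows from the cases $K=\lfloor n^t\rfloor$ with $t$ large, by monotonicity in $K$. So assume that $z$ is bounded, which means that $K\le n^{O(1)}$.

\paragraph{The lower bound.}
Let $m$ be the largest integer for which $\lambda_{\lfloor N/2\rfloor}\ge\sqrt K$. For $M=N/2+O(n)$ and $t=O(n\log n)$, expanding the logarithms gives
\begin{equation}\label{eq:falling}
 \frac{(M)_t}{(N)_t}=\left(\frac MN\right)^t\exp\left(-\frac{t^2}{2N}+o(1)\right).
\end{equation}
Hence $m=\ell-O(\log^2n)$ and $\lambda_{\lfloor N/2\rfloor}\le3\sqrt K$. Since $\lambda_M/\lambda_{M-1}=M/(M-m)$, for bounded $z_M$ we have
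\begin{equation}\label{eq:lambda}
 \log\lambda_M=\frac{\log K}2+(1+o(1))\frac{h_K}2\cdot\frac{z_M}z+O(1).
\end{equation}
Take $F$ from Proposition~\ref{prop:construction}, and fix a small $\varepsilon>0$.

Suppose that $K\to\infty$. If $|z_M|\le(1-\varepsilon)z$, then $K^{\varepsilon/3}\le\lambda_M\le K^{1-\varepsilon/3}$, so Chebyshev's inequality gives $\Prob_M[1\le X\le K]=1-o(1)$. By the local limit theorem, these values of $M$ have total probability at least $(1-\varepsilon-o(1))I$.

Suppose instead that $K$ is constant. Let $M_0$ be the largest $M$ with $\lambda_M\le\varepsilon$, and let $M_1$ be the smallest $M$ with $\lambda_M\ge1/\varepsilon$. By \eqref{eq:lambda}, both are $N/2+O_\varepsilon(N/m)$. We have $\E_{M_0}V(X)\le\varepsilon$ because $V(j)\le j$, and $\E_{M_1}V(X)\ge(1-O(\varepsilon))h_K$ by Chebyshev's inequality. For $M_0<M\le M_1$, Proposition~\ref{prop:construction} and \eqref{eq:d} give $\E_M\Delta=o(m)$, and in this range $Mb_M=(1+o(1))\sqrt N\phi(0)$. Multiplying \eqref{eq:slice} by $b_M/m$ and summing over the range, we get
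\[
 \Prob[1\le X\le K]\ge(1-O(\varepsilon))\frac{\sqrt N\phi(0)h_K}{m}=(1-O(\varepsilon))I .
\]
Since $\varepsilon$ was arbitrary, this proves the lower bounds in both theorems.

\paragraph{The upper bound.}
If $z\to0$, take $w\equiv1$. Otherwise take $w(M)=\min\{1,\sqrt N\phi(z)/(Mb_M)\}$, with $w(0)=1$. We have $Mb_M=\sqrt N(\phi(z_M)+o(1))$ uniformly in $M$, and consecutive values of $Mb_M$ have ratio $1+O(1/n)$ when $z_M$ is bounded. So $w$ is admissible. In both cases
\[
 B:=\frac{\Lambda_wh_K}\ell=(1+o(1))2z\phi(z),\qquad B+\E[1-w(|R|)]=(1+o(1))I .
\]
In particular, $B=\Theta(I)=\Omega(1/\log n)$. Let $F$ be arbitrary, and put $P_w=\Prob_w[1\le X\le K]$. Then
\begin{equation}\label{eq:unweight}
 P_w\le\Prob[1\le X\le K]\le P_w+\E[1-w(|R|)].
\end{equation}
We may assume that $P_w\ge B/2$. Proposition~\ref{prop:half} then gives $m\ge(1/2-o(1))\ell$. By \eqref{eq:budget}, we have $P_w\le(2+o(1))B$, which completes the proof of Theorem~\ref{thm:small}.

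Choose $K_0\ge C_0^2$ with $h_{K_0}\ge120(1+\log C_0)$, and let $K\ge K_0$. By \eqref{eq:window} and the bound $m\ge\ell/3$,
\[
 \Prob_w[1\le X\le C_0]+\Prob_w[K/C_0\le X\le K]\le\frac{6(1+\log C_0)B}{h_K}\le\frac{P_w}{10}.
\]
Proposition~\ref{prop:overlap} now yields
\[
 \E_w\Delta\ge\left(\frac65\max\{\ell-m,0\}-O(\log n)\right)P_w ,
\]
a bound that is trivial when $m>\ell$. Substituting it into \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:final}
 \left(\ell+\frac{|\ell-m|}5-O(\log n)\right)P_w\le\ell B .
\end{equation}
Hence $P_w\le(1+o(1))B$, and \eqref{eq:unweight} gives the upper bound in Theorem~\ref{thm:main}. Finally, if $f(H;K)=(1-o(1))I$, then \eqref{eq:unweight} gives $P_w\ge(1-o(1))B$, and \eqref{eq:final} forces $m=(1+o(1))\ell$.
\end{proof}

\section{Entropy and Overlapping Embeddings}

For a non-negative function $g$ on a finite set with the uniform measure, let $\Ent(g)=\E[g\log g]-\E g\log\E g$. On two points, with values $u$ and $v$, we write $\Ent(u,v)$. This is a convex function of $(u,v)$, and
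\begin{equation}\label{eq:twopoint}
 \Ent(u,v)\le\frac{\log2}2|u-v|,\qquad \Ent(u,v)\le\frac12\bigl(\sqrt u-\sqrt v\bigr)^2 .
\end{equation}
The first bound follows from convexity, since it is an equality when $u=v$ or $uv=0$. The second is the two-point logarithmic Sobolev inequality \cite{Gr}.

We also use the chain rule on a cube whose coordinates are ordered. It states that $\Ent(g)=\sum_e\E\Ent(g_{e,0},g_{e,1})$, where $g_{e,b}$ is the mean of $g$ given the coordinates before $e$ and given that coordinate $e$ equals $b$.

Let $\Ent_\pi(g)$ denote the entropy of $g$ on the subcube $\{S:\pi(F)\subseteq S\}$.

\begin{lemma}\label{lem:entropy}
Let $g\ge0$ be an isomorphism-invariant function of graphs on $[n]$ whose positive values are at least $g_0$, and suppose that $\Theta=\E[Xg]\le1$. Then
\[
 2^{-m}\sum_{\pi\in S_n}\Ent_\pi(g)\ge\Theta\bigl((\ell-m)\log2+\log g_0\bigr).
\]
\end{lemma}

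\begin{proof}
By symmetry, $g$ has the same mean $Z$ on each of the $n!$ subcubes, and $n!2^{-m}Z=\Theta$. Thus $Z\le2^{m-\ell}$. It remains to sum the inequality $\Ent_\pi(g)\ge Z\log(g_0/Z)$ over $\pi$.
\end{proof}

The first proposition is now a form of the edge-isoperimetric inequality in the cube \cite{Ha}.

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let $g=1/X$ when $1\le X\le K$, and let $g=0$ otherwise. Then $\Theta=P$, and $g$ is non-increasing on each subcube. Let $\E_\pi$ denote the mean over the subcube of $\pi$. By the chain rule, convexity and the first bound in \eqref{eq:twopoint},
\[
 \frac{\Ent_\pi(g)}{\log2}\le\frac12\sum_{e\notin\pi(F)}\E_\pi\bigl[g(S-e)-g(S+e)\bigr]
 =\E_\pi\bigl[g(S)(m+N-2|S|)\bigr].
\]
Summing over $\pi$ and applying Lemma~\ref{lem:entropy} and the Cauchy--Schwarz inequality, we get
\[
 P(\ell-m-\log_2K)\le\E\bigl[\one_{\{1\le X\le K\}}(m+N-2|R|)\bigr]\le mP+\sqrt{NP}.\qedhere
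\]
\end{proof}

For Proposition~\ref{prop:overlap} we use the second bound in \eqref{eq:twopoint} and a smoother cutoff. Applied directly, this bound charges about $k_e^2/(4X^2)$ to an edge $e$ with $k_e$ much smaller than $X$. That is too much, because $d(j,1)=0$. The purpose of the redistribution below is to replace $k_e^2$ by $k_e(k_e-1)$.

We choose the constants in the following order. Let $D$ be a large integer and put $\delta=1/D$. Let $\eta>0$ be small in terms of $D$, and let $C_0$ be large in terms of $D$ and $\eta$. The constants in $O(\delta)$ are absolute, and those in $O_D(\cdot)$ depend only on $D$. A threshold $q\in\{D^3,D^4,\dots,D^{D+2}\}$ will be chosen at the end.

We may assume that $K\ge C_0^2$, since otherwise the proposition is trivial. Put $J=\lfloor K/10\rfloor$, so that $J\ge2q$ and $h_K-h_J\ge2$. For $j\ge1$ define
\[
 \zeta(j)=\min\bigl\{1,\ \eta(2+\log j),\ \eta\max\{0,\log(J/j)\}\bigr\},\qquad
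 s(j)=\frac{\zeta(j)}{\sqrt j},\qquad a(j)=s(j)^2 ,
\]
and set $\zeta(0)=a(0)=0$. On $j\ge1$, the function $s$ is non-increasing, and $\zeta$ is $\eta$-Lipschitz as a function of $\log j$. Moreover $\zeta(j)\le2\eta j$, and
\[
 \zeta(j)=1\ \text{ for }C_0\le j\le K/C_0,\qquad
 \zeta(j)\ge\frac\eta{j+1}\ \text{ for }1\le j<J,\qquad
 \zeta(j)=0\ \text{ for }j\ge J .
\]

\begin{lemma}\label{lem:cutoff}
There is a function $\beta$ with $\beta(j)\le(1+\delta)/j$ and $\beta(j)=O_D(\eta)$ such that the following hold whenever $1\le k<j$ and $i=j-k$.
\begin{enumerate}
\item[(i)] If $k<q$ and $j\le J$, then
\[
 \frac{a(i)-a(j)}k\sqrt{\frac j{a(j-1)}}\le\beta(j)
 \qquad\text{and}\qquad (s(i)-s(j))^2=\frac{O_D(\eta)}{j^2}.
\]
\item[(ii)] If $k<q$ and $j>J$, then $i(s(i)-s(j))^2\le\delta\,d(j,k)$.
\item[(iii)] If $k\ge q$, then $i(s(i)-s(j))^2\le(1/2+O(\delta))\,d(j,k)$.
\end{enumerate}
\end{lemma}

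\begin{proof}
Put $y=\sqrt{i/j}$. Since $y\log(1/y)\le1-y$,
\begin{equation}\label{eq:sdiff}
 0\le\sqrt i\,(s(i)-s(j))=\zeta(i)(1-y)+(\zeta(i)-\zeta(j))y\le(\zeta(i)+2\eta)(1-y).
\end{equation}

(i) Here $j\le qi$. Since $1-y\le k/(2\sqrt{ij})$, we have $s(i)-s(j)\le(\zeta(i)+2\eta)k/(2i\sqrt j)$. The second assertion follows because $(\zeta(i)+2\eta)^2\le8\eta i$. For the first, use $a(i)-a(j)\le2s(i)(s(i)-s(j))$ to bound the left-hand side by
\[
 \frac1j\left(\frac ji\right)^{3/2}\xi\,(\zeta(i)+2\eta),\qquad\text{where }\xi=\frac{\zeta(i)}{\zeta(j-1)} .
\]
We have $|\zeta(i)-\zeta(j-1)|\le\eta q^2/j$ and $\zeta(j-1)\ge\eta/j$. Hence $\xi\le1+q^2$, and
\[
 \xi\zeta(i)=\zeta(i)+\xi\bigl(\zeta(i)-\zeta(j-1)\bigr)=\zeta(j)+O_D(\eta).
\]
Also $(j/i)^{3/2}=1+O_D(1/j)$ and $\zeta(j)\le2\eta j$. We may therefore take $\beta(j)=(\zeta(j)+C\eta)/j$ for a suitable $C=C(D)$.

In (ii) and (iii) we may assume that $i<J$, since otherwise the left-hand side is zero.

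(ii) Now $k\ge2$, $j\le K$ and $i\ge J/2$, so $\zeta(i)\le\eta$. By \eqref{eq:sdiff} and \eqref{eq:d}, the left-hand side is at most $9\eta^2k^2/j^2\le36\eta^2d(j,k)$.

(iii) If $j>K$, the left-hand side is at most $1$, while $d(j,k)\ge h_K-h_J\ge2$. If $j\le K$, put $x=\sqrt{(i+1)/j}$. Then
\[
 d(j,k)\ge\int_{i+1}^j\left(\frac1t-\frac1j\right)dt=x^2-1-2\log x\ge2(1-x)^2 .
\]
The last inequality holds because the difference of its two sides vanishes at $x=1$ and has derivative $-2(1-x)^2/x$. Finally,
\[
 \frac{1-x}{1-y}=\frac{k-1}k\cdot\frac{\sqrt j+\sqrt i}{\sqrt j+\sqrt{i+1}}\ge1-\frac2{\sqrt q},
\]
so the assertion follows from \eqref{eq:sdiff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Let $g(S)=w(|S|)a(X(S))$, and put $P_w=\Prob_w[1\le X\le K]$. The positive values of $g$ are at least $n^{-O(1)}$, and $\Theta=\E[Xg]=\E_w\zeta(X)^2$ satisfies
\begin{equation}\label{eq:theta}
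 \Prob_w[C_0\le X\le K/C_0]\le\Theta\le P_w .
\end{equation}

Fix an ordering of the $N$ pairs. For $\pi\in S_n$ and $e\notin\pi(F)$, let $\Omega_{\pi,e}=\{S:\pi(F)+e\subseteq S\}$. Divide this set into \emph{fibres}, where two graphs lie in the same fibre if they agree on all pairs before $e$. Since $|\Omega_{\pi,e}|=2^{N-m-1}$, the chain rule and the second bound in \eqref{eq:twopoint} give
\begin{equation}\label{eq:chain}
 2^{-m}\Ent_\pi(g)\le2^{-N}\sum_{e\notin\pi(F)}\ \sum_{\text{fibres }Q}
 \Biggl(\sqrt{\sum_{S\in Q}g(S-e)}-\sqrt{\sum_{S\in Q}g(S)}\,\Biggr)^2 .
\end{equation}
On $\Omega_{\pi,e}$ define $u(S)=w(|S|)a(X(S-e))$. Then $u\ge g$, because $X(S-e)\ge1$.

\paragraph{Redistribution within the fibres.}
Call $(S,e)$ \emph{light} if $k_e(S)<q$ and $X(S)\le J$, and \emph{heavy} otherwise. If $\sigma$ uses $e$, let $p_{\sigma,e}$ be the uniform distribution on those edges of $\sigma(F)$ that do not come before $e$. These include $e$ itself.

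Let $S\in\Omega_{\pi,e}$, where $(S,e)$ is light and $k_e(S)\ge1$. We cut the excess $u(S)-g(S)$ into portions
\[
 \frac{u(S)-g(S)}{k_e(S)}\,p_{\sigma,e}(e'),
\]
one for each embedding $\sigma$ into $S$ that uses $e$ and each $e'$ in the support of $p_{\sigma,e}$. If $e'\in\pi(F)+e$, the portion stays at $S$. Otherwise it moves to $S-e'$. In the latter case $S-e'$ lies in the same fibre of $\Omega_{\pi,e}$ as $S$, and $(S-e',e)$ is light.

Let $u_1(S)$ be the total amount that stays at $S$, and let $u_2(S)$ be the total amount that arrives there. Set $\tilde u(S)=g(S)+u_1(S)+u_2(S)$ if $(S,e)$ is light, and $\tilde u(S)=u(S)$ if it is heavy. Then $\tilde u$ and $u$ have the same sum over every fibre.

By the triangle inequality for Euclidean norms, the term of $Q$ in \eqref{eq:chain} is at most
\[
 (1+\delta)\sum_{S\in Q}\Bigl(\sqrt{\tilde u(S)}-\sqrt{g(S)}\Bigr)^2
 +(1+D)\sum_{S\in Q}\Bigl(\sqrt{u(S)}-\sqrt{g(S-e)}\Bigr)^2 .
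\]
As $w$ is admissible, each term of the second sum is $O(n^{-2})g(S-e)$. Summed over all $\pi$, $e$ and $Q$ and multiplied by $2^{-N}$, these terms contribute $O(\Theta)$. For light $(S,e)$, concavity of the square root gives
\[
 0\le\sqrt{\tilde u}-\sqrt g\le\bigl(\sqrt{g+u_1}-\sqrt g\bigr)+\bigl(\sqrt{g+u_2}-\sqrt g\bigr).
\]
We now average over a uniformly random ordering, writing $\E_\prec$ for this average. Lemma~\ref{lem:entropy} yields
\begin{equation}\label{eq:three}
 \Theta\bigl((\ell-m)\log2-O(\log n)\bigr)\le(1+\delta)\bigl(\Sigma_0+(1+D)\Sigma_1+(1+\delta)\Sigma_2\bigr),
\end{equation}
where, with sums over $\pi\in S_n$, $e\notin\pi(F)$ and $S\in\Omega_{\pi,e}$,
\[
 \Sigma_0=2^{-N}\sum_{\text{heavy}}\bigl(\sqrt u-\sqrt g\bigr)^2,\qquad
 \Sigma_t=2^{-N}\E_\prec\sum_{\text{light}}\bigl(\sqrt{g+u_t}-\sqrt g\bigr)^2\quad(t=1,2).
\]
For given $S$ and $e$ there are $X(S)-k_e(S)$ choices of $\pi$. So parts (ii) and (iii) of Lemma~\ref{lem:cutoff} give
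\begin{equation}\label{eq:sigma0}
 \Sigma_0\le\frac12\E_w\sum_{e:\,k_e\ge q}d(X,k_e)+O(\delta)\E_w\Delta .
\end{equation}

To bound the other two sums, we need some facts about the random ordering. The size $r$ of the support of $p_{\sigma,e}$ is uniform on $\{1,\dots,m\}$. By symmetry between the edges of $\sigma(F)-e$, it follows that
\begin{equation}\label{eq:p1}
 \E_\prec p_{\sigma,e}(e)=\E_\prec\frac1r=\frac{h_m}m,\qquad \E_\prec p_{\sigma,e}(e')\le\frac1m\quad(e'\ne e).
\end{equation}
Next, suppose that $\sigma_1$ and $\sigma_2$ both use $e$, and let $e_1\in\sigma_1(F)\setminus\sigma_2(F)$ and $e_2\in\sigma_2(F)\setminus\sigma_1(F)$. Then
\begin{equation}\label{eq:p2}
 \E_\prec\bigl[p_{\sigma_1,e}(e_1)\,p_{\sigma_2,e}(e_2)\bigr]\le\frac1{m^2}.
\end{equation}
Indeed, let $r_1$ and $r_2$ be the two support sizes, and let $A$ be the event that $e_1$ and $e_2$ both come after $e$. Given $r_1$, this event has probability $\frac{r_1-1}{m-1}\cdot\frac{r_1}{m+1}$. Hence $\E_\prec[\one_A/r_1^2]\le1/m^2$. The same holds for $r_2$, and \eqref{eq:p2} follows from the Cauchy--Schwarz inequality.

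\begin{claim}\label{claim:stay}
We have $\Sigma_1\le O_D(\eta)\E_w\Delta+O(\log n)P_w$.
\end{claim}

\begin{proof}
Fix $S$ with $1\le j=X(S)\le J$. For each $\pi$ and $e$ with $(S,e)$ light, write $u_1(S)=\kappa\,(u(S)-g(S))$, where $\kappa\in[0,1]$ is the fraction that stays, and $\kappa=0$ if $k_e(S)=0$. The function $x\mapsto(\sqrt{g+x}-\sqrt g)^2$ is convex and vanishes at $0$. By Lemma~\ref{lem:cutoff}(i),
\[
 \bigl(\sqrt{g+u_1}-\sqrt g\bigr)^2\le\kappa\bigl(\sqrt u-\sqrt g\bigr)^2\le\kappa\,w(|S|)\frac{O_D(\eta)}{j^2}.
\]
By \eqref{eq:p1}, $\E_\prec\kappa\le\frac1m\sum_\sigma\bigl(h_m+|\pi(F)\cap\sigma(F)|\bigr)$, where $\sigma$ runs over the embeddings into $S$ that use $e$. Each such $\sigma$ differs from $\pi$ and uses $m$ edges. Thus \eqref{eq:sumk} and \eqref{eq:d} give
\[
 \sum_{\pi,e}\E_\prec\kappa\le j^2h_m+\sum_{e\in S}k_e(k_e-1)\le j^2\bigl(h_m+2\Delta(S)\bigr).
\]
Summing over $S$ proves the claim.
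\end{proof}

\begin{claim}\label{claim:arrive}
We have
\[
 \Sigma_2\le\frac12\E_w\sum_{e:\,k_e<Dq}d(X,k_e)+\bigl(O(\delta)+O_D(\eta)\bigr)\E_w\Delta+O(\log n)P_w .
\]
\end{claim}

\begin{proof}
Fix a graph $T$ and an edge $e\in T$. If a portion arrives at $T$ from $T+e'$, and $j=X(T+e')$, then $1\le X(T)\le j-1<J$. Hence $a(X(T))\ge a(j-1)>0$. We have $(\sqrt{g+u_2}-\sqrt g)^2\le u_2^2/(4g)$, and there are at most $X(T)$ choices of $\pi$. So Lemma~\ref{lem:cutoff}(i) gives
\begin{equation}\label{eq:square}
 \sum_\pi\Bigl(\sqrt{g(T)+u_2(T)}-\sqrt{g(T)}\Bigr)^2
 \le(1+o(1))\frac{w(|T|)}4\Biggl(\sum_{e',\sigma}p_{\sigma,e}(e')\,\beta\bigl(X(T+e')\bigr)\Biggr)^2 .
\end{equation}
Here $e'\notin T$, the pair $(T+e',e)$ is light, and $\sigma$ is an embedding into $T+e'$ that uses both $e$ and $e'$. Expand the square into terms indexed by $(e_1,\sigma_1)$ and $(e_2,\sigma_2)$, and assign each term to the graph $W=T+e_1+e_2$. Since $w$ is admissible, we may replace $w(|T|)$ by $w(|W|)$. We now fix $W$, put $j=X(W)$, and bound the $\E_\prec$-average of the terms assigned to it, omitting the common factor $(1+o(1))w(|W|)$.

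\paragraph{Case 1: $e_1=e_2$.}
Then $(W,e)$ is light and $1\le j\le J$. By \eqref{eq:p1}, for given $e$, $\sigma_1$ and $\sigma_2$ we have $\E_\prec\sum_{e'}p_{\sigma_1,e}(e')p_{\sigma_2,e}(e')\le h_m/m$. The number of such triples is at most $\sum_eqk_e=qmj$. So these terms total at most $qjh_m\beta(j)^2=O(\log n)$, and they contribute $O(\log n)P_w$ to $\Sigma_2$.

\medskip
Now suppose that $e_1\ne e_2$. Then $\sigma_1$ is an embedding into $W-e_2$ that uses $e$ and $e_1$, and $\sigma_2$ is an embedding into $W-e_1$ that uses $e$ and $e_2$. In particular $\sigma_1\ne\sigma_2$. Both $(W-e_1,e)$ and $(W-e_2,e)$ are light. By \eqref{eq:p2}, the average of the term is at most
\begin{equation}\label{eq:term}
 \frac{\beta(X(W-e_1))\,\beta(X(W-e_2))}{4m^2}.
\end{equation}
Call an edge $e'\in W$ \emph{big} if $k_{e'}(W)\ge\max\{2,\delta j\}$.

\paragraph{Case 2: $e_1\ne e_2$, and at least one of them is big.}
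At the cost of a factor of two, assume that $i:=X(W-e_1)\le X(W-e_2)$. Then $e_1$ is big. Given $e_1$, there are at most $i$ choices of $\sigma_2$, then at most $m^2$ choices of $e$ and $e_2$, and then fewer than $q$ choices of $\sigma_1$. In \eqref{eq:term}, the first value of $\beta$ is $O_D(\eta)$ and the second is at most $2/i$. So the terms with this $e_1$ total $O_D(\eta)$.

On the other hand, $d(j,k_{e_1}(W))\ge\delta^2/4$. This follows from \eqref{eq:d} if $j\le K$, and from $i\le J$ if $j>K$. Hence all the terms in this case total $O_D(\eta)\Delta(W)$.

\paragraph{Case 3: $e_1\ne e_2$, and neither is big.}
Here $j\ge2$ and $j/2\le X(W-e_1)\le J$, so $j\le K$. Each value of $\beta$ in \eqref{eq:term} is at most $(1+O(\delta))/j$. If $j>D$, this holds because $X(W-e_t)\ge(1-\delta)j$ for $t=1,2$. If $j\le D$, it holds because $\beta=O_D(\eta)$.

Fix $e$ and put $k=k_e(W)$. Since $\sigma_1\ne\sigma_2$, there are at most $k(k-1)m^2$ choices of $(\sigma_1,\sigma_2,e_1,e_2)$. By \eqref{eq:d}, the terms with this $e$ total at most
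\[
 (1+O(\delta))\frac{k(k-1)}{4j^2}\le\left(\frac12+O(\delta)\right)d(j,k).
\]
If $k\ge Dq$, we can say more. Since $k_e(W-e_1)<q$, the edge $e_1$ is used by more than half of the $k$ embeddings that use $e$. So there are at most $2m$ choices of $e_1$, and likewise of $e_2$. After that, each of $\sigma_1$ and $\sigma_2$ has fewer than $q$ choices. The number of terms is thus at most $4q^2m^2\le8\delta^2k(k-1)m^2$, and they total $O(\delta)d(j,k)$.

Adding the three cases and summing over $W$ proves the claim.
\end{proof}

The main terms in \eqref{eq:sigma0} and Claim~\ref{claim:arrive} count an edge twice only if $q\le k_e<Dq$. These ranges are disjoint for the $D$ possible values of $q$. We may therefore choose $q$ so that its range contributes at most $\delta\E_w\Delta$. With $\eta$ small enough in terms of $D$, inequality \eqref{eq:three} becomes
\[
 (\ell-m)\Theta\log2\le\left(\frac12+O(\delta)\right)\E_w\Delta+O(\log n)P_w .
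\]
Since $1/(2\log2)<0.73$, the proposition follows from \eqref{eq:theta} when $D$ is large enough.
\end{proof}

\section{Sparse Graphs with Concentrated Counts}

In this section we prove Proposition~\ref{prop:construction}. Following \cite{SWX}, we take $F$ to be a uniformly random $m$-edge graph on $[n]$ and average over its overlaps with its permuted copies. For graphs, a typical overlap has about $m^2/N=\Theta(\log^2n)$ edges, so its effect has to be computed precisely and cancelled by the conditioning on $|R|$.

Put $\rho=m/N=(2+o(1))(\log_2n)/n$, and write $t(\tau)=|F\cap\tau(F)|$. Call a permutation $\tau\ne\mathrm{id}$ \emph{near} if it moves fewer than $n/2$ vertices, and \emph{far} otherwise. With $y=2+(\log n)^{-3}$, define
\[
 Y_1=\sum_{\tau\text{ near}}0.51^{\,m-t(\tau)},\qquad
 Y_2=\frac{e^{-m^2/N}}{n!}\sum_{\tau\text{ far}}y^{t(\tau)} .
\]

\begin{lemma}\label{lem:near}
We have $\E Y_1=O(n^{-1/4})$.
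\end{lemma}

\begin{proof}
Note that $m-t(\tau)=|F\setminus\tau(F)|$. The binomial random graph of density $\rho$ has exactly $m$ edges with probability $\Omega(m^{-1/2})$. At the cost of a factor $O(\sqrt m)$, we may therefore compute $\E\,0.51^{|F\setminus\tau(F)|}$ in that model.

The expectation factors over the cycles of $\tau$ acting on pairs. On each cycle, the number of elements of $F\setminus\tau(F)$ is half the number of changes between edges and non-edges of $F$. So a cycle of length $r\ge2$ contributes $\tr A^r$, where
\[
 A=\begin{pmatrix}1-\rho&\sqrt{0.51\rho(1-\rho)}\\ \sqrt{0.51\rho(1-\rho)}&\rho\end{pmatrix}.
\]
Since $A$ is symmetric,
\[
 \tr A^r\le(\tr A^2)^{r/2}=\bigl(1-0.98\rho(1-\rho)\bigr)^{r/2}\le e^{-0.49\rho(1-\rho)r}.
\]
We have $0.98/\log2>1.41$. By \eqref{eq:moved}, a permutation that moves $s$ vertices therefore contributes at most $n^{-1.41s(1-s/(2n))}$. This is at most $n^{-1.4s}$ for $s\le20$, and at most $n^{-1.05s}$ for $s<n/2$. There are at most $n^s$ such permutations, and $s\ge2$. Hence $\E Y_1=O(\sqrt m\,n^{-0.8})$.
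\end{proof}

\begin{lemma}\label{lem:far}
We have $\E Y_2\le1+o(1)$.
\end{lemma}

\begin{proof}
Put $x=y-1$. A fixed set of $i$ pairs lies in $F$ with probability at most $\rho^i$. Summing over all sets $B$ of pairs, we get
\[
 \E y^{t(\tau)}=\sum_Bx^{|B|}\,\Prob[B\cup\tau(B)\subseteq F]\le\sum_Bx^{|B|}\rho^{|B\cup\tau(B)|}.
\]
The last sum factors over the cycles of $\tau$ on pairs. In a cycle of length $r$, the whole cycle has weight $(x\rho)^r$. Any proper subset is a union of maximal arcs, and its weight is the product of a factor $x^i\rho^{i+1}$ for each arc of length $i$. So the cycle contributes at most
\[
 \exp\left(\frac{rx\rho^2}{1-x\rho}+(x\rho)^r\right).
\]
Over all cycles, the first terms in the exponent add up to $m^2/N+o(1)$. The second terms with $r\ge3$ add up to $O(N\rho^3)=o(1)$.

Suppose that $\tau$ has $c_1$ fixed vertices and $c_2$ vertex cycles of length two. It then fixes $\binom{c_1}2+c_2$ pairs, and it has at most $n(c_1+2c_2+1)$ cycles of length two on pairs. Since $n\rho^2=o(1)$, we obtain, uniformly in $\tau$,
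\begin{equation}\label{eq:far}
 e^{-m^2/N}\,\E y^{t(\tau)}\le\exp\left(\frac{x\rho c_1^2}2+o(1)(c_1+c_2+1)\right).
\end{equation}
For each fixed $C$, the permutations with $c_1+c_2\le C$ thus contribute at most $1+o(1)$ to $\E Y_2$.

The proportion of permutations with given $c_1$ and $c_2$ is at most $1/(c_1!\,c_2!)$. The function $c/\log c$ is increasing for $c\ge3$, so for $3\le c_1\le n/2$ we have
\[
 \frac{x\rho c_1^2}2\le\left(\frac1{2\log2}+o(1)\right)c_1\log c_1\le0.8\,c_1\log c_1 .
\]
By \eqref{eq:far}, the remaining far permutations contribute at most
\[
 \sum_{c_1+c_2>C}\frac{c_1^{0.8c_1}e^{c_1+c_2+1}}{c_1!\,c_2!}.
\]
This is the tail of a convergent series, so it tends to $0$ as $C\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
By Lemmas~\ref{lem:near} and~\ref{lem:far}, we can fix $F$ with $n^{1/5}Y_1+Y_2\le1+o(1)$. Then $Y_1=o(1)$ and $Y_2\le1+o(1)$. Group the ordered pairs $(\pi,\sigma)$ of distinct permutations according to $\tau=\pi^{-1}\sigma$. Writing $t=t(\tau)$ and $\mu_\tau=n!(M)_{2m-t}/(N)_{2m-t}$, and using \eqref{eq:sumk}, we have
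\[
 \E_M[X(X-1)]=\sum_{\tau\ne\mathrm{id}}\mu_\tau,\qquad
 \E_M\sum_{e\in R}k_e(k_e-1)=\sum_{\tau\ne\mathrm{id}}t(\tau)\mu_\tau .
\]
For near $\tau$ we use $\mu_\tau\le\lambda_M\,0.51^{\,m-t}$ and $t\le m$. These permutations contribute $o(\lambda_M)$ to the first sum and $o(m\lambda_M)$ to the second.

For far $\tau$, estimate \eqref{eq:falling} gives
\[
 \mu_\tau\le(1+o(1))\frac{\lambda_M^2}{n!}\,e^{-m^2/N}y_0^t,
 \qquad\text{where }y_0=\frac NMe^{2m/N}=2+O\left(\frac{\log n}n\right).
\]
We have $y_0^t\le y^t$ and $ty_0^t=O(\log^3n)y^t$. So the far permutations contribute at most $(1+o(1))\lambda_M^2$ to the first sum and $O(\log^3n)\lambda_M^2=o(m)\lambda_M^2$ to the second.
\end{proof}

\section{Concluding remarks}

The constant $K_0$ produced by the proof is very large. We conjecture that Theorem~\ref{thm:main} holds with $K_0=1$, so that the maximum number of unique subgraphs of an $n$-vertex graph is
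\[
 (1+o(1))\frac{2^{\binom n2}}{2\sqrt\pi\;n!\,\log_2n}.
\]

A proof would have to use more about graphs than we have used. Our upper bound relies only on the fact that the sets $\pi(F)$ have equal size and are permuted transitively by a group, and in that generality it fails for small $K$. To see this, take the family of all $m$-subsets of a set of size $N=2m$, and let $\ell=(2+o(1))m$ be the binary logarithm of the size of the family. For fixed $K$, a random set contains between $1$ and $K$ members exactly when it has $m$ elements. With $w\equiv1$, this has probability $\Lambda_w/m=(2+o(1))\Lambda_w/\ell$, which exceeds $\Lambda_wh_K/\ell$ for $K\le3$. When $K=1$ the two differ by a factor $2+o(1)$, the same factor that remains in Theorem~\ref{thm:small}.

\end{document}
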